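# Fully Passive Continuous-Phase Continuous-Variable Quantum Key Distribution With a Closed-Form Finite Key Against Coherent Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a fully passive continuous-variable quantum key distribution (CV-QKD) protocol in which the transmitter keeps the whole random phase of each key pulse secret, and we prove its composable security against coherent attacks. The key length is an explicit function of two measured moments and requires neither numerical optimization nor a photon-number cutoff assumption. The optics are those of the passive four-state experiment of Zhang *et al.* At the parameters published for its 100 km link, the asymptotic rate rises fivefold, from $1.57\times10^{-4}$ to $7.85\times10^{-4}$ bits per pulse. A block of $10^{11}$ pulses yields $5.68\times10^{-4}$ bits per pulse against coherent attacks. On a pure-loss channel the bound is exact to first order in the transmittance. The security proof also covers every finite coherent-state constellation.

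*Introduction*—CV-QKD distributes secret keys with coherent optical receivers. It has reached 202.81 km of fiber with a transmitted local oscillator [1] and 100 km with a local local oscillator (LLO) [2]. Its modulators, however, are exposed to Trojan-horse attacks [3]. Passive transmitters remove them by measuring a random optical field instead of imposing one. They exist for discrete variables [4] and for thermal light [5]. Li *et al.* [6] showed that gain-switched lasers give a passive four-state protocol if Alice announces her phase modulo $\pi/2$. Zhang *et al.* [7] ran this protocol over 100 km at 1 GHz. They computed an asymptotic rate by convex optimization [8,9], and left larger alphabets and finite-size security for future work.

Existing proofs do not exploit the continuous ring of states that such lasers emit. Analytical bounds for general constellations [10,11] use Gaussian extremality and work best for nearly Gaussian ensembles. Finite-size proofs cover collective attacks [12], and coherent attacks on binary modulation [13]. For finite alphabets, entropy accumulation gives numerical bounds [14,15]. In particular, Kamin *et al.* [15] prove security against coherent attacks without a cutoff and obtain keys beyond 70 km. Leverrier's recent proof [16] is analytical but requires Gaussian modulation.

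In this letter, we give a closed-form finite key for the full ring. Only the data processing of Ref. [7] changes. At 100 km, the rate against coherent attacks exceeds the asymptotic rate of Ref. [7] once a block contains $1.2\times10^{10}$ key pulses. The work is theoretical: all new numbers are evaluations of the formulas below.

*Passive continuous-phase LLO protocol*—Alice measures the relative phase $\phi$ of two phase-randomized laser pulses. She sends one as a reference and attenuates the other to $|x\rangle$, with $x=\sqrt\mu\,e^{i\phi}$. Bob heterodynes both against his LLO. He corrects the signal phase using the reference and a prearranged set of disclosed tracking pulses [7]. The remaining $n$ pulses are the key pulses. Besides private laboratories and an authenticated classical channel, we assume two things.

1. The phases $\phi$ are uniform, mutually independent, and independent of the reference pulses.
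2. Bob's signal detector is trusted, with efficiency $\eta_{\rm d}$ and electronic noise $V_{el}$ [9].

After division by $\sqrt{1+V_{el}}$, Bob's outcome $y\in\mathbb C$ is that of a noiseless detector of efficiency $\eta=\eta_{\rm d}/(1+V_{el})<1$ [17]. For an input $|x'\rangle$ its density is $\pi^{-1}e^{-|y-\sqrt\eta x'|^2}$. Eve may attack all pulses jointly.

*Phase folding and discretization*—The discretization is moved from Alice to Bob.

1. Bob writes each outcome as $y=i^k\tilde y$, with $k\in\{0,1,2,3\}$ and $\arg\tilde y\in[-\pi/4,\pi/4)$. He keeps $k$ as raw key and announces $\tilde y$. Alice discloses no phase residues.
2. Bob sends a syndrome and a verification hash, of fixed total length $\mathrm{leak}$ bits. Alice decodes and aborts if verification fails. A wrong string passes with probability at most $\varepsilon_{\rm cor}$.
3. Alice, who now knows every $y$, computes
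$$\hat V=\frac1n\sum_{j=1}^n|y_j|^2,\qquad \hat C=\frac1n\sum_{j=1}^n\mathrm{Re}(\bar x_jy_j).\tag{1}$$
4. She aborts or announces a length $\ell\in\{1,\dots,2n\}$. Both parties compress the raw key to $\ell$ bits with a pairwise-independent hash.

Disclosing soft information in reverse reconciliation [18], estimating parameters after reconciliation [19], and enlarging the phase alphabet [20] are known ideas. Our contribution is the security bound that allows them to be combined.

*Secret key length*—Let $\lambda=-\ln(1-\eta)$, $\kappa(r)=r\ln r/(r-1)$ and $p_m=e^{-\mu}\mu^m/m!$. For $z>0$, define
$$
\begin{aligned}
I(r)&=\int_0^1\frac{t(1-t)\,dt}{(1-t+z)^2\,[t+(1-t)r]}\\
&=\frac{[1+2z+(1-r)z^2]\ln(1+1/z)-\kappa(r)}{[1+(1-r)z]^2}-\frac1{1+(1-r)z}.
\end{aligned}\tag{2}
$$
The second line follows by partial fractions. Removable singularities are filled by continuity throughout. For an integer $m_0\ge1$, put
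$$a=I(1),\qquad J=\mu\sum_{m\ge0}\frac{p_m}{I(r_m)},\qquad r_m=\frac{\mu}{\min(m+1,m_0)}.\tag{3}$$

**Theorem 1.** Before the run, fix $m_0$, numbers $z,\Gamma,V>0$ and $\varepsilon\in(0,1)$, and $0<\delta\le0.01/(1+g)$, where $g=\Gamma^2(\mu+m_0)/I(\mu)$. Set $\alpha=1+\delta$, $a'=\alpha a+5\delta$, and
$$
\begin{aligned}
\hat\chi&=\ln V+\frac{\hat V}{V}-1+a'(\hat V-1)-2\Gamma\hat C+\Gamma^2J+z\lambda+\delta D,\\
D&=\tfrac12(1+a')^2+\tfrac14g^2+\Gamma^2\mu(3+g^2)+2\lambda .
\end{aligned}\tag{4}
$$
Suppose every announced length satisfies
$$\ell\le2n-\mathrm{leak}-\frac{n\hat\chi+\ln(2n)+(\alpha/\delta)\ln(1/\varepsilon)}{\ln2}.\tag{5}$$
Then, for every attack, the output is within trace distance $\varepsilon+2\varepsilon_{\rm cor}$ of the ideal output. In the ideal output the two keys are identical and uniform given their length, the transcript and Eve's system.

The proof is in Sections I and II of the supplemental material. It increases the strength of Bob's measurement continuously from zero and bounds the growth of a Rényi measure of Eve's information. An operator inequality expresses that growth through Bob's photon number, his correlation with Alice, and an operator on Alice's side. The first two are measured by Eq. (1), and the source fixes the third.

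*Results*—For each fiber, Ref. [7] reports the excess noise $\xi$ of the linear channel that reproduces its average key rate. We evaluate Theorem 1 on these channels, listed in Table I. We refer $\xi$ to the channel input [9], and take 0.2 dB/km for the standard fibers and 0.16 dB/km for the low-loss fiber. The channel model only predicts the data and plays no part in the security proof.

**Table I.** Parameters, with $\eta_{\rm d}=0.352$, $V_{el}=0.189$ and $\beta=0.95$ from Ref. [7]. We choose $z$ and $m_0=5$. The last row extrapolates the 100 km settings to 20 dB.

| $L$ (km) | Loss (dB) | $\sqrt\mu$ | $\xi$ (SNU) | $z$ |
|---|---|---|---|---|
| 25 | 5 | 0.821 | 0.0281 | $2\times10^{-3}$ |
| 50 | 10 | 0.773 | 0.0291 | $1.25\times10^{-3}$ |
| 100 | 16 | 0.753 | 0.0262 | $4\times10^{-4}$ |
| 125 | 20 | 0.753 | 0.0262 | $1.25\times10^{-4}$ |

For transmittance $T$, write $S=\eta T\mu$ and $N=\eta T\xi/2$. Alice's variable $\tilde y^{*}x/\sqrt\mu$ equals $i^k\sqrt S$ plus independent circular Gaussian noise of variance $1+N$. She therefore decodes two binary-input Gaussian channels at $\mathrm{SNR}=S/(1+N)$. Their total capacity is $\log_2(1+\mathrm{SNR})-O(\mathrm{SNR}^4)$. We keep the efficiency $\beta$ of Ref. [7] and set
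$$\mathrm{leak}=n[2-\beta\log_2(1+\mathrm{SNR})].$$
Higher efficiencies have been reported at comparably low SNR [1].

Choose $V=1+S+N$ and $\Gamma=\sqrt{\eta T}\,\bar I$, where $\bar I=\mu/J$. Equation (5) is affine in the data, and we evaluate it at the means $\hat V=V$ and $\hat C=\sqrt{\eta T}\mu$. The asymptotic rate is
$$R^\infty\ln2=S(\bar I-a)-aN-z\lambda-(1-\beta)\ln V-\beta\ln(1+N).\tag{6}$$
Take $D'\ge D+(a+5)(V-1)$ and $\delta=\sqrt{\ln(1/\varepsilon)/(nD')}$. The finite rate $R_n=\ell/n$ then obeys
$$R_n\ln2\ge R^\infty\ln2-2\sqrt{\frac{D'\ln(1/\varepsilon)}n}-\frac{\ln(4n/\varepsilon)}n.\tag{7}$$

**Table II.** Secret bits per key pulse, rounded down. The finite rates hold against coherent attacks with $\varepsilon=10^{-10}$.

| $L$ (km) | Ref. [7], asymptotic | $n=10^{10}$ | $n=10^{11}$ | $n=10^{12}$ | $R^\infty$ |
|---|---|---|---|---|---|
| 25 | $6.73\times10^{-3}$ | $1.28\times10^{-2}$ | $1.33\times10^{-2}$ | $1.34\times10^{-2}$ | $1.35\times10^{-2}$ |
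| 50 | $9.33\times10^{-4}$ | $2.92\times10^{-3}$ | $3.33\times10^{-3}$ | $3.46\times10^{-3}$ | $3.52\times10^{-3}$ |
| 100 | $1.57\times10^{-4}$ | $9.9\times10^{-5}$ | $5.68\times10^{-4}$ | $7.17\times10^{-4}$ | $7.85\times10^{-4}$ |
| 125 | – | – | $1.9\times10^{-5}$ | $1.9\times10^{-4}$ | $2.7\times10^{-4}$ |

The asymptotic gains at 25, 50 and 100 km are factors of 2.0, 3.8 and 5.0. At 100 km, $10^{11}$ key pulses take under two minutes at 1 GHz and give 3.6 times the earlier asymptotic rate.

All columns exclude tracking overhead and decoding failures. In Theorem 1, any bits disclosed to repair failed frames count toward $\mathrm{leak}$. The bound is designed for lossy links, and we claim no improvement for the 2 m link of Ref. [7].

The next result shows that the bound is tight at high loss, and that adding states to the earlier protocol does not close the gap. Let $\bar\kappa=\sum_mp_m\,\kappa\big(\mu/(m+1)\big)$.

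**Proposition 2.** Let $\xi=0$, $\beta>\bar\kappa$ and $T\to0$.

(i) With suitable $z$ and $m_0$, Eq. (6) gives $R^\infty\ln2\ge(\beta-\bar\kappa)S-o(T)$.

(ii) The beam-splitting attack limits the Devetak–Winter rate of our protocol to $(\beta-\bar\kappa)S+o(T)$ nats.

(iii) For every fixed $M\ge3$, it limits that of the $M$-state, $M$-sector version of Refs. [6,7] to $\frac\pi4(\beta-\bar\kappa)S+o(T)$ nats.

Section III of the supplemental material gives the proof, and Section IV compares our result with other work.

*Conclusions and outlook*—A passive laser transmitter need not be reduced to a discrete alphabet. Keeping its phase secret and discretizing at the receiver raises the predicted 100 km rate fivefold with unchanged optics. The key length is explicit and valid for finite blocks under coherent attacks. An experimental test remains to be done, and residual phase correlations between pulses lie outside the present model.

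# Supplemental Material

## I. The source and two operator inequalities

**Source replacement.** Let $P$ be the distribution of $x$. The function $x\mapsto|x\rangle$ is a unit vector in the tensor product of $L^2(P)$ with the signal mode. Measuring $x$ on the first factor reproduces the source.

Alice's marginal $\rho_A$ is supported on the closed span $A$ of the functions $x^me^{-|x|^2/2}$, $m\ge0$. Multiplication by $x$ leaves $A$ invariant, and we call its restriction $X$. For the ring, the basis $e_m=e^{im\phi}$ satisfies
$$\rho_Ae_m=p_me_m,\qquad Xe_m=\sqrt\mu\,e_{m+1}.$$

Give Eve the reference phases and all data from the reference and tracking pulses. These concern other modes, so they may be measured first. Rotating a heterodyne outcome is equivalent to rotating the mode before detection, so Bob's phase correction becomes part of the attack. It thus suffices to treat every pure state $\psi$ on $A^nB^nE$ with marginal $\rho_A^{\otimes n}$.

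Let $b$ be Bob's annihilation operator. His measurement operators are
$$E_y=\pi^{-1}e^{-|y|^2}e^{\sqrt\eta\,yb^\dagger}(1-\eta)^{b^\dagger b}e^{\sqrt\eta\,\bar yb},\tag{S1}$$
as their coherent-state expectation values show.

**The operator $G$.** For $0<t<1$, put
$$h=\frac1{1-t+z},\qquad \nu_r(t)=\frac{t(1-t)h}{[t+(1-t)r]\,I(r)}.$$
Equation (2) gives
$$\int_0^1h\nu_r\,dt=1,\qquad\int_0^1\nu_r^2\Big(\frac1{1-t}+\frac rt\Big)dt=\frac1{I(r)}.\tag{S2}$$
Define $W_te_m=\sqrt\mu\,\nu_{r_m}(t)\,e_{m+1}$ and
$$G=\int_0^1\Big(\frac{W_t^\dagger W_t}{1-t}+\frac{W_tW_t^\dagger}t\Big)dt\ \ge0.$$
We have $p_{m+1}/p_m\le r_m$ and $\mu/m_0\le r_m\le\mu$, and $I$ is decreasing. Hence Eq. (S2) implies
$$\int_0^1hW_t\,dt=X,\qquad\mathrm{Tr}\,\rho_AG\le J,\qquad\Gamma^2\|G\|\le g.\tag{S3}$$

The proof uses only Eq. (S3) and $\|X\|^2\le\mu$. For a finite constellation, let $p_j>0$ be the eigenvalues of $\rho_A$, and set $(W_t)_{jl}=X_{jl}\,\nu_{p_j/p_l}(t)$ in its eigenbasis. Theorem 1 then holds with
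$$J=\sum_{j,l}\frac{|X_{jl}|^2p_l}{I(p_j/p_l)},\qquad g=\Gamma^2\|G\|,$$
and with $\max|x|^2$ in place of $\mu$ in $D$.

**Quadratic forms.** Let $\omega=\sum_j\omega_j|j\rangle\langle j|$, with $\omega_j>0$, be a finite-rank operator on $ABR$ with bounded photon number in $B$. The system $R$ is arbitrary. Write $\varrho_j=\omega_j^\alpha$ and $\langle O\rangle=\mathrm{Tr}\,\omega^\alpha O$. Define
$$\mathcal M(p,p')=\frac{pp'\ln(p/p')}{p-p'}=\int_0^1\frac{pp'\,dt}{(1-t)p+tp'},$$
$$Q(c)=\sum_{j,l}|c_{jl}|^2\mathcal M(\varrho_j,\varrho_l),\qquad Q_\delta(c)=\sum_{j,l}|c_{jl}|^2\,\frac{\omega_j\omega_l(\omega_j^\delta-\omega_l^\delta)}{\delta(\omega_j-\omega_l)}.$$
Finally, let $\zeta=z^2\int_0^1th^2dt$, so that $\zeta\le\min(z,\tfrac12)$.

**Lemma S1.** For every real $\gamma$,
$$Q(b)\le\big\langle(1+a)b^\dagger b-\gamma(X^\dagger b+b^\dagger X)+\gamma^2G+\zeta\big\rangle.$$

*Proof.* We use the variational form of the harmonic mean, as in Ref. [21]. For each $t$, split $b=b_1+b_2$ with
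$$b_1=(1-t)(1+th)\,b-\gamma W_t,\qquad b_2=t[1-(1-t)h]\,b+\gamma W_t.$$
By the Cauchy–Schwarz inequality,
$$\frac{|b_{jl}|^2\varrho_j\varrho_l}{(1-t)\varrho_j+t\varrho_l}\le\frac{\varrho_l|(b_1)_{jl}|^2}{1-t}+\frac{\varrho_j|(b_2)_{jl}|^2}t.$$
Summed over $j$ and $l$, the right side is at most the expectation of
$$
\begin{aligned}
\frac{b_1^\dagger b_1}{1-t}+\frac{b_2b_2^\dagger}t={}&[1+t(1-t)h^2]\,b^\dagger b-\gamma h(W_t^\dagger b+b^\dagger W_t)\\
&+\gamma^2\Big(\frac{W_t^\dagger W_t}{1-t}+\frac{W_tW_t^\dagger}t\Big)+tz^2h^2 .
\end{aligned}
$$
Here we used $bb^\dagger=b^\dagger b+1$ and $1-(1-t)h=zh$. Integrate over $t$ and apply Eq. (S3). ∎

**Lemma S2.** For $0<\delta\le1$,
$$Q_\delta(c)\le Q(c)+\delta\langle c^\dagger c+cc^\dagger\rangle,\qquad Q_\delta(c)\le\tfrac12\langle c^\dagger c+cc^\dagger\rangle.$$

*Proof.* Both kernels are symmetric, so let $\omega_j/\omega_l=e^{2v}$ with $v\ge0$. Put $\Theta(v)=v/\sinh v$. After division by $\sqrt{\varrho_j\varrho_l}$, the kernels of $Q_\delta$ and $Q$ become $\sinh(\delta v)/(\delta\sinh v)$ and $\Theta(\alpha v)$, while $\varrho_j+\varrho_l$ becomes $2\cosh\alpha v$.

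The kernel of $Q_\delta$ is then at most 1, which proves the second claim. For the first, note that $\Theta\le1$, that $|\Theta'|=\Theta\,(\coth v-1/v)\le1$, and that $\cosh$ is convex. Therefore
$$
\begin{aligned}
\frac{\sinh\delta v}{\delta\sinh v}&\le\Theta(v)\cosh\delta v\le\Theta(\alpha v)+\delta v+\delta(\cosh v-1)\\
&\le\Theta(\alpha v)+2\delta\cosh\alpha v.\qquad∎
\end{aligned}
$$

## II. Proof of Theorem 1

We differentiate a norm along a flow, following the method of Gross [22]. Weighting a Rényi entropy by the observed data is an idea from entropy accumulation [23]. A single quadratic statistic and an isotropic Gaussian reference also appear in Ref. [16].

### A. One pulse

Set
$$\gamma=\frac{\Gamma}{\alpha^2\sqrt\eta},\quad\tau=\delta\alpha\gamma,\quad\theta=\delta\alpha\gamma^2,\quad\Lambda=\alpha+\delta a',\quad s_1=\frac\eta\Lambda.$$
Since $\Lambda\ge\alpha$, we have $\alpha s_1\theta\le\delta\Gamma^2$ and $\alpha s_1\tau^2\le\delta^2\Gamma^2$.

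For $0\le s\le s_1$, let $u=\sqrt{1-\Lambda s}$ and
$$K_s(w)=e^{(s_1-s)\theta G/2}\,u^{b^\dagger b}\,e^{\bar w(b+\tau X)}.$$
Let $\mathbb E_s$ denote the average over $w\in\mathbb C$ with density $e^{-|w|^2/s}/(\pi s)$. At $s=0$ it is evaluation at $w=0$.

**Lemma S3.** Let $\Phi:\mathbb C^d\to ABR$ be injective, with bounded photon number in $B$ on its range. Put $F(s)=\mathbb E_s\mathrm{Tr}(\Phi^\dagger K_s^\dagger K_s\Phi)^\alpha$. Then
$$F(s_1)\le e^{\delta c_1}F(0),\qquad c_1=z\lambda+\delta\,[2\lambda+\Gamma^2\mu(3+g^2)].$$

*Proof.* The operator $K_s$ preserves the photon-number bound and is invertible on that subspace. Thus $H=\Phi^\dagger K_s^\dagger K_s\Phi$ is a smooth, positive definite $d\times d$ matrix. The matrix, its inverse and its derivatives grow at most exponentially in $|w|$. We may therefore integrate by parts in the heat equation, obtaining
$$F'=\mathbb E_s(\partial_s+\partial_w\partial_{\bar w})\mathrm{Tr}H^\alpha.$$

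Write $\tilde b=b/u$, $X_s=e^{(s_1-s)\theta G/2}Xe^{-(s_1-s)\theta G/2}$ and $c=\tilde b+\tau X_s$. Then
$$\partial_{\bar w}K_s=cK_s,\qquad\partial_wK_s=0,\qquad\partial_sK_s=-\tfrac12(\theta G+\Lambda\tilde b^\dagger\tilde b)K_s.$$
Take $\omega=K_s\Phi\Phi^\dagger K_s^\dagger$, whose nonzero eigenvalues are those of $H$. The singular value decomposition of $K_s\Phi$ gives $(\partial_{\bar w}H)_{jl}=\sqrt{\omega_j\omega_l}\,c_{jl}$. The divided-difference formula for the second derivative of a trace function now yields
$$F'=\alpha\,\mathbb E_s\big[\langle c^\dagger c-\theta G-\Lambda\tilde b^\dagger\tilde b\rangle+\delta Q_\delta(c)\big].\tag{S4}$$

Because $G\ge0$, we have $\|[G,O]\|\le\|G\|\|O\|$ for bounded $O$. Together with $s_1\theta\|G\|\le\delta g\le0.01$, this gives
$$\|X_s-X\|\le\sqrt\mu\,(e^{\delta g/2}-1)\le\delta g\sqrt\mu,\qquad\|X_s\|\le1.01\sqrt\mu.$$
Bounding the cross term that contains $X_s-X$ by completing a square,
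$$c^\dagger c\le(1+\alpha\delta^2)\tilde b^\dagger\tilde b+\tau(X^\dagger\tilde b+\tilde b^\dagger X)+\tau^2\mu(g^2+1.03).\tag{S5}$$

Since $Q_\delta$ is a nonnegative quadratic form,
$$Q_\delta(c)\le\alpha Q_\delta(\tilde b)+(\alpha/\delta)\tau^2Q_\delta(X_s).$$
Apply the first bound of Lemma S2 to $\tilde b$ and the second to $X_s$. Then apply Lemma S1 with $u\gamma$ in place of $\gamma$. The result is
$$
\begin{aligned}
\delta Q_\delta(c)\le\big\langle&\delta\alpha(1+a+2\delta)\tilde b^\dagger\tilde b-\tau(X^\dagger\tilde b+\tilde b^\dagger X)+\theta G\\
&+\delta\alpha(\zeta+\delta)u^{-2}+1.04\,\tau^2\mu\big\rangle.
\end{aligned}\tag{S6}
$$

Insert Eqs. (S5) and (S6) into Eq. (S4). The terms in $G$ and the terms linear in $\tilde b$ cancel. The coefficient of $\tilde b^\dagger\tilde b$ is
$$1+\delta\alpha(1+a+3\delta)-\Lambda=\delta^2(3\alpha-4)<0.$$
Since $\mathbb E_s\langle1\rangle=F$, we obtain
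$$F'/F\le\delta\alpha^2(\zeta+\delta)u^{-2}+\alpha\tau^2\mu(3+g^2).$$
Integrate, using $\int_0^{s_1}u^{-2}ds=\lambda/\Lambda\le\lambda/\alpha$ and $\alpha(\zeta+\delta)\le z+2\delta$. ∎

### B. A block of $n$ pulses

First let $\psi$ be any unit vector with bounded photon number in $B^n$ and finite Schmidt rank $d$ across $A^nB^n:E$. No condition is placed on its marginal yet.

Regard $\psi$ as an injective map $\Psi:\mathbb C^d\to A^nB^n$. A measurement operator $O$ leaves Eve with $\Psi^\dagger O\Psi$, up to a transposition that affects no norm below. Define
$$Z=\mathrm{Tr}\,\Psi^\dagger e^{s_1\theta\sum_jG_j}\Psi,\qquad\sigma=Z^{-1}\Psi^\dagger e^{s_1\theta\sum_jG_j}\Psi,\qquad\Phi=\Psi\sigma^{-\delta/2\alpha}.$$
Apply Lemma S3 to each pulse in turn. The other pulses form $R$, and their invertible operators are absorbed into $\Phi$. This gives
$$
\begin{aligned}
\mathbb E_{s_1}^{\otimes n}\,\mathrm{Tr}\Big[\Phi^\dagger\bigotimes_jK_{s_1}(w_j)^\dagger K_{s_1}(w_j)\,\Phi\Big]^\alpha
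&\le e^{n\delta c_1}\mathrm{Tr}\big(Z\sigma^{1/\alpha}\big)^\alpha\\
&=e^{n\delta c_1}Z^\alpha.
\end{aligned}\tag{S7}
$$

Substitute $w=\sqrt\eta\,y$, so that $y$ has density $(\Lambda/\pi)e^{-\Lambda|y|^2}$. By Eq. (S1) and the invariance of $A$, the operator $K_{s_1}^\dagger K_{s_1}$ is the compression to $AB$ of
$$\pi e^{|y|^2}\,e^{(2\delta\Gamma/\alpha)\mathrm{Re}(\bar xy)}\otimes E_y.$$
For strings $\mathbf x$ and $\mathbf y$, put
$$f=n\big[(a'+1/V)\hat V-2\Gamma\hat C\big],\qquad q(\mathbf y)=\prod_j\frac{e^{-|y_j|^2/V}}{\pi V}.$$
Functions of $\mathbf x$ act by multiplication on $L^2(P)^{\otimes n}$. Equation (S7) becomes
$$\int d\mathbf y\,q^{-\delta}\,\mathrm{Tr}\big[\Phi^\dagger(e^{-\delta f/\alpha}\otimes E_{\mathbf y})\Phi\big]^\alpha\le\Big(\frac{V^\delta e^{\delta c_1}}\Lambda\Big)^nZ^\alpha\le e^{n\delta c_0}\Big(\frac Z{Z_0}\Big)^\alpha,\tag{S8}$$
where
$$\alpha\ln Z_0=n\big(\delta\Gamma^2J+\tfrac14\delta^2g^2\big),\qquad c_0=\ln V-1-a'+\Gamma^2J+z\lambda+\delta D.$$
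The last step uses $\ln\Lambda\ge\delta(1+a')-\frac12\delta^2(1+a')^2$. Note that $n\hat\chi=nc_0+f$.

### C. Privacy amplification

We use Dupuis's theorem [24] in the following form. Let $\rho=\sum_k|k\rangle\langle k|\otimes\rho_k$ be a finite-dimensional positive operator, $\sigma$ a positive definite state, and $1<\alpha\le2$. Hash $k$ to $\ell$ bits with a pairwise-independent family. The mean trace norm of the difference from a uniform, independent key is at most
$$2^{2/\alpha-1}\,2^{\ell\delta/\alpha}\Big[\sum_k\mathrm{Tr}\big(\sigma^{-\delta/2\alpha}\rho_k\sigma^{-\delta/2\alpha}\big)^\alpha\Big]^{1/\alpha}.\tag{S9}$$
By homogeneity, $\rho$ need not be normalized.

Modify the protocol so that it also aborts whenever Alice decodes wrongly. This changes the real and the ideal output by at most $\varepsilon_{\rm cor}$ each. In the modified protocol the two keys agree. Fix the randomness used in reconciliation and verification. The transcript $\mathsf t=(\tilde{\mathbf y},\text{Bob's message},\ell)$ is then a function of $(\mathbf x,\mathbf y)$.

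Aborted runs contribute nothing to the trace distance $d_{\rm sec}$. For the other runs, let $\tilde\rho_{\mathbf k,\mathsf t}$ be Eve's operator density, multiplied on both sides by $\sigma^{-\delta/2\alpha}$. Equation (5) says that $\ell\ln2\le\ell_0-f$, with
$$\ell_0=(2n-\mathrm{leak})\ln2-nc_0-\ln(2n)-\frac\alpha\delta\ln\frac1\varepsilon.$$
For fixed $\mathbf y$, different transcripts correspond to disjoint sets of $\mathbf x$. Summing over these transcripts,
$$\sum2^{\ell\delta/\alpha}\tilde\rho_{\mathbf k,\mathsf t}\le e^{\delta\ell_0/\alpha}\,\Phi^\dagger(e^{-\delta f/\alpha}\otimes E_{\mathbf y})\Phi.\tag{S10}$$

Let $\mathcal A_{\mathsf t}=\sum_{\mathbf k}\mathrm{Tr}(2^{\ell\delta/\alpha}\tilde\rho_{\mathbf k,\mathsf t})^\alpha$, and let $\sum_{\mathsf t}$ include the integral over $\tilde{\mathbf y}$. Equation (S9) and Hölder's inequality give
$$d_{\rm sec}\le\sum_{\mathsf t}\mathcal A_{\mathsf t}^{1/\alpha}\le\Big[\sum_{\mathsf t}q(\tilde{\mathbf y})\Big]^{\delta/\alpha}\Big[\sum_{\mathsf t}q(\tilde{\mathbf y})^{-\delta}\mathcal A_{\mathsf t}\Big]^{1/\alpha}.$$
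Each $\tilde y$ ranges over a quarter of the plane, so the first bracket is at most $2n\,2^{\rm leak}4^{-n}$.

For the second bracket, note that $q(\tilde{\mathbf y})=q(\mathbf y)$, and that $\mathrm{Tr}(\cdot)^\alpha$ is monotone and superadditive on positive matrices. Equations (S10) and (S8) bound it by $e^{\delta(\ell_0+nc_0)}(Z/Z_0)^\alpha$. Therefore
$$d_{\rm sec}\le\varepsilon\,Z/Z_0.\tag{S11}$$

Both sides of Eq. (S11) are continuous in $\psi$, since the real and ideal protocols are quantum channels and $G$ is bounded. The vectors considered so far are dense. Hence Eq. (S11) holds for every $\psi$, with no restriction on photon number or on Eve's dimension.

For the actual marginal, $Z=(\mathrm{Tr}\,\rho_Ae^{s_1\theta G})^n$, and $0\le s_1\theta G\le\delta g$. Hoeffding's lemma and Eq. (S3) give
$$\ln Z\le n\big(s_1\theta J+\tfrac18\delta^2g^2\big)\le\ln Z_0.$$
Thus $d_{\rm sec}\le\varepsilon$, which proves Theorem 1. ∎

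## III. The high-loss limit

We prove Proposition 2. Note that $\bar\kappa=\sum_m\mathcal M(p_m,p_{m+1})$.

(i) Fix $m_0$ and take $z=T^2$. By Eq. (2), $a\to\infty$ and $I(r)-a\to1-\kappa(r)$. Only finitely many $r_m$ are distinct, so $\bar I-a\to1-\sum_mp_m\kappa(r_m)$. Equation (6) gives
$$R^\infty\ln2/S\to\beta-\sum_mp_m\kappa(r_m).$$
Now let $m_0\to\infty$.

(ii) Eve holds $|\sqrt{1-T}x\rangle$. Given $y$, her state is
$$\sum_mp_m|m\rangle\langle m|+\sqrt S\sum_m\sqrt{p_mp_{m+1}}\,\big(\bar y\,|m\rangle\langle m+1|+\mathrm{h.c.}\big)+O(T).\tag{S12}$$
Replace all levels above $m_1$ by a single flag. This cannot increase her information, and it leaves a finite-dimensional state of full rank at $T=0$.

Given $\tilde y$, the four values of $k$ are equally likely, and their first-order terms average to zero. Expanding the relative entropy to second order gives the Holevo information
$$S|y|^2\sum_{m<m_1}\mathcal M(p_m,p_{m+1})+o(T).$$
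Average over $y$ using Fatou's lemma, and let $m_1\to\infty$. Eve's information is at least $\bar\kappa S-o(T)$, while the reconciled information is $\beta S+o(T)$.

(iii) Condition on the announced residue $\phi\bmod2\pi/M$. Let $y_j$ be the mean of a standard complex Gaussian variable conditioned on sector $j$. Then $c_M=|y_j|^2\le(\mathbb E|y|)^2=\pi/4$, and
$$\Pr(j|x)=\frac1M\big[1+2\sqrt{\eta T}\,\mathrm{Re}(\bar xy_j)+O(T)\big].$$
Alice's information is therefore $c_MS+o(T)$.

Eve's states span $M$ dimensions. In the basis labeled by photon number modulo $M$, they have the form (S12) with cyclic indices, with $y_j$ in place of $y$, and with $P_m=\sum_{l\equiv m}p_l$ in place of $p_m$. Her information is
$$c_MS\sum_{m\in\mathbb Z_M}\mathcal M(P_m,P_{m+1})+o(T).$$
The mean $\mathcal M$ is increasing, concave and homogeneous, hence superadditive. The last sum is thus at least $\bar\kappa$, and the rate is at most $c_M(\beta-\bar\kappa)S+o(T)$. ∎

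## IV. Performance comparison

Table SI lists the intermediate values behind Table II. In all rows $\eta=0.296047$ and $\lambda=0.351044$.

**Table SI.** Inputs to Eqs. (6) and (7). The values of $D'$ are valid for $n\ge10^{10}$.

| $L$ (km) | $S$ | $N$ | $a$ | $\bar I$ | $D'$ |
|---|---|---|---|---|---|
| 25 | $6.3103\times10^{-2}$ | $1.3153\times10^{-3}$ | 4.24147 | 4.55916 | 28.8 |
| 50 | $1.7690\times10^{-2}$ | $4.3075\times10^{-4}$ | 4.70258 | 5.05409 | 19.1 |
| 100 | $4.2165\times10^{-3}$ | $9.7416\times10^{-5}$ | 5.83071 | 6.20092 | 24.6 |
| 125 | $1.6786\times10^{-3}$ | $3.8782\times10^{-5}$ | 6.98957 | 7.36219 | 33.0 |

At 100 km, the five distinct values of $I(r_m)$ are 6.0854, 6.3280, 6.4379, 6.5032 and 6.5473. Their Poisson weights are 0.56722, 0.32162, 0.09118, 0.01723 and 0.00275. Equation (6) then reads
$$R^\infty\ln2=(15.610-5.680-1.404-2.152-0.925)\times10^{-4}\approx5.45\times10^{-4},$$
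and the leading penalty in Eq. (7) is $47.6/\sqrt n$.

**Table SII.** Scope of the closest security analyses.

| Work | States | Security | Evaluation |
|---|---|---|---|
| [6,7] | Passive ring reduced to four states | Asymptotic, collective | Convex optimization |
| [10] | Arbitrary modulation | Asymptotic, collective | Gaussian extremality |
| [13] | Two states | Finite, coherent | Phase-error bound |
| [15] | Finite alphabets | Finite, coherent | Convex optimization, with test rounds |
| [16] | Gaussian modulation | Finite, coherent | Gaussian de Finetti reduction |
| This work | Passive ring or any finite alphabet | Finite, coherent | Closed form; all key pulses also serve for estimation |

We have not evaluated the numerical bounds of Refs. [14,15] at the parameters of Table I. However, a finite-size proof that keeps the key map and moment constraints of Ref. [7] is limited by the asymptotic optimum computed there. Table II exceeds that value at 25, 50 and 100 km with $n=10^{11}$. We make no claim of higher rates than Gaussian or near-Gaussian ensembles, which require a different transmitter.
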